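\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Pseudospectra of dislocated Dirac operators]{Classification of the high-energy pseudospectra\\ of Dirac operators with dislocated potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study massive Dirac operators on the line with a complex electric potential $V$ whose imaginary part changes sign between $-\infty$ and $+\infty$. We obtain an asymptotic formula for the resolvent norm inside the instability band, assuming neither continuity of $V$ nor the existence of limits at infinity. It shows that the growth of the resolvent measures exactly the Sobolev regularity of the potential, and it leads to the precise exponential growth for the arctangent potential. Then we classify the high-energy spectra and pseudospectra for $V=i\sgn(x)+W$ with $\langle x\rangle W\in L^2$. Each of them is described by one function of a Hardy--Sobolev space. Conversely, a function of this space occurs for a dense set of $W$ if and only if it has no singular inner factor at infinity. The fastest possible growth of the resolvent is doubly exponential, of order $\exp(ae^{\pi|\Re z|/2})$, and it is attained by smooth bounded potentials. The high-energy eigenvalues in the interior of the band are subject only to the condition $\sum e^{-\pi|\Re z_n|/2}<\infty$.
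\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivations}
The Dirac equation governs relativistic particles and the charge carriers of graphene. A complex electric potential models gain and loss in these systems, and makes the Hamiltonian non-selfadjoint. The spectrum then says little about stability. The relevant quantity is the resolvent norm, whose superlevel sets are the pseudospectra.

The usual way to study this quantity is to construct pseudomodes, following Davies \cite{Davies} and Dencker, Sj\"ostrand and Zworski \cite{DSZ}. Krej\v{c}i\v{r}\'ik and Siegl \cite{KS} freed the construction from the semiclassical parameter, and Krej\v{c}i\v{r}\'ik and Nguyen Duc \cite{KN} carried it over to Dirac operators. Pseudomodes only bound the resolvent from below. It is stressed in \cite{KS} that matching upper bounds are usually missing, so the actual role of the regularity of the potential is left undecided.

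For the Dirac operator
\begin{equation}\label{op}
\LL_V=\begin{pmatrix}-i\partial_x&m\\ m&i\partial_x\end{pmatrix}+V(x)I,\qquad m>0,
\end{equation}
we know of two works with sharp results. Arnal, Nguyen Duc and Siegl \cite{ANS} treat unbounded imaginary potentials near the imaginary axis, and the potential $ix$ in the real direction. Boulton, Krej\v{c}i\v{r}\'ik and Nguyen Duc \cite{BKN} solve the model $V=i\sgn(x)$, whose Schr\"odinger counterpart was studied in \cite{HK,N}. They prove that
\begin{equation}\label{bkn}
\|(\LL_{i\sgn}-z)^{-1}\|\sim\frac{(\Re z)^2}{m(1-(\Im z)^2)},\qquad |\Im z|<1,\quad|\Re z|\to\infty.
\end{equation}
They also show that the eigenvalues created by a small perturbation lie far out in this band, and they give an example with infinitely many of them. They leave the smooth potential $\frac{2i}{\pi}\arctan x$ for further study.

That model was proposed as a benchmark for a broader question. \emph{Which pseudospectra can such an operator have, and how are they determined by the potential?} The present paper answers it at high energy, in the interior of the band. Theorem~\ref{T:formula} expresses the resolvent norm through an explicit Fourier integral, for a general potential with a dislocation. Theorem~\ref{T:class}, our main result, classifies the spectra and pseudospectra of the perturbations of the benchmark. It turns out that nothing of \eqref{bkn} is stable. Apart from one extremal case, every behaviour that complex function theory allows is produced by an arbitrarily small perturbation, of the benchmark or of any other potential in the class.

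Several ideas below have precedents. Splitting the resolvent into a separable singular part and a bounded part is done in \cite{BKN} for the explicit kernel. Corollary~\ref{C:sob} is a pseudospectral analogue of the relation between the smoothness of a periodic potential and the decay of its gaps, see \cite{DM}. Schr\"odinger operators with a prescribed rate of the resolvent along the imaginary axis are built in \cite{AS}. Prescribed eigenvalue sequences are obtained in \cite{DHK} through rank-one perturbations, and prescribed accumulation points in \cite{Bogli} through complex potentials. The last claim of Corollary~\ref{C:eig} parallels the generic maximal growth of resonance counting functions \cite{CH}.

\subsection{Structure of the paper}
The results are stated in Section~\ref{S:results}. Their proofs fall into two parts.
\begin{itemize}
\item \textbf{The direct problem.} Section~\ref{S:res} reduces the spectrum and the resolvent norm to one holomorphic function $\Delta_V$. Section~\ref{S:norm} compares $\Delta_V$ with a Fourier transform.
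\item \textbf{The inverse problem.} Section~\ref{S:pert} studies the nonlinear map $V\mapsto\Delta_V$ up to the edges of the band, and inverts it modulo functions that are negligible at high energy.
\end{itemize}

\subsection{Notation used throughout the work}
\begin{itemize}
\item $z=\tau+i\delta$ with $\tau,\delta\in\R$, and $\Sigma=\{|\delta|<1\}$ is the \emph{instability band}.
\item A \emph{sub-band} is a set $\{|\delta|\le\delta_0\}$ with $0<\delta_0<1$. A statement holds \emph{at high energy} if, in each sub-band, it holds for all large $|\tau|$. Limits at high energy are uniform in each sub-band.
\item $\R_+=[0,\infty)$, $\R_-=(-\infty,0]$, $\langle x\rangle=\sqrt{1+|x|^2}$ and $\|V\|_*=\sup_{a\in\R}\|V\|_{L^2(a,a+1)}$.
\item $\varrho_V(z)=\|(\LL_V-z)^{-1}\|^{-1}$, with $\varrho_V=0$ on the spectrum. The $\varepsilon$-pseudospectrum is $\{\varrho_V<\varepsilon\}$.
\item The mass $m>0$ is fixed, and eigenvalues are counted with their algebraic multiplicity.
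\end{itemize}

\section{Mathematical framework and summary of results}\label{S:results}

Let $V:\R\to\C$ satisfy $\|V\|_*<\infty$. Then $V$ has relative bound zero with respect to $\partial_x$, so \eqref{op} is closed on the domain $H^1(\R,\C^2)$ in $L^2(\R,\C^2)$. A constant unitary matrix transforms it into the forms used in \cite{ANS,BKN,KN}.

\subsection{The Dirac operator with a general dislocation}
We call $V$ \emph{dislocated} if $\|V\|_*<\infty$ and, for every $\theta<1$, there is a constant $c_\theta$ such that
\[
\pm\int_x^y\Im V\ \ge\ \theta(y-x)-c_\theta\qquad\text{for all }x\le y\text{ in }\R_\pm .
\]
This holds if $\liminf_{x\to\pm\infty}\pm\Im V(x)\ge1$, and it is preserved when a function in $L^2$ is added. The value $1$ is only a normalisation. After a shift and a dilation, any bounded $V$ with $\limsup_{-\infty}\Im V<\liminf_{+\infty}\Im V$ is covered.

For $z\in\Sigma$ put
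\[
E_z(x)=\exp\Big(-2i\int_0^x(z-V)\Big),\qquad g_\delta=E_{i\delta},\qquad
I_V(z)=\int_\R E_z\,\dd x,\qquad N_V(\delta)=\int_\R|E_z|\,\dd x.
\]
The function $g_\delta$ decays exponentially and always belongs to $H^1(\R)$. Since $E_z=g_\delta e^{-2i\tau x}$, the integral $I_V$ is its Fourier transform. Our first theorem says that the resolvent norm measures the cancellation in this integral.

\begin{theorem}\label{T:formula}
Let $V$ be dislocated, $|\delta|<1$, $s\ge1$ and $g_\delta\in H^s(\R)$. Then, for every $\epsilon>0$,
\[
\frac1{\|(\LL_V-z)^{-1}\|}=m\,\frac{|I_V(z)|}{N_V(\delta)}+\OO\big(|\tau|^{-s-1+\epsilon}\big)\qquad\text{as }|\tau|\to\infty .
\]
The remainder is uniform in any sub-band on which $\|g_\delta\|_{H^s}$ is bounded.
\end{theorem}

For $V=i\sgn$ we have $I_V=(1+z^2)^{-1}$ and $N_V=(1-\delta^2)^{-1}$, and any $s<3/2$ is allowed. This gives \eqref{bkn} in every sub-band. In general the remainder gains almost a full derivative, which allows us to reverse the implication from regularity to growth.

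\begin{corollary}\label{C:sob}
Let $V$ be dislocated, $|\delta|<1$ and $s\ge0$.
\begin{enumerate}[label=\textup{\textbf{\arabic*)}}]
\item $\displaystyle\int_\R\langle\tau\rangle^{2s}\varrho_V(\tau+i\delta)^2\,\dd\tau<\infty$ if and only if $g_\delta\in H^s(\R)$.
\item $\varrho_V(z)=\OO(|\tau|^{-s})$ if and only if $I_V(z)=\OO(|\tau|^{-s})$. In that case $\varrho_V=m|I_V|/N_V+o(|\tau|^{-s})$.
\end{enumerate}
\end{corollary}

For $s\ge1$, the condition $g_\delta\in H^s$ implies $V\in H^{s-1}_{\rm loc}$. The two are equivalent if all derivatives of $V$ are bounded outside a compact set. The next result settles the example raised in \cite[Sec.~4.1]{BKN}.

\begin{corollary}\label{C:arctan}
Let $V(x)=\frac{2i}\pi\arctan x$. Then, at high energy,
\[
\|(\LL_V-z)^{-1}\|=\frac{N_V(\delta)}{2^{4/\pi}m}\,\tau^2e^{2|\tau|}\,(1+o(1)).
\]
\end{corollary}

\subsection{Perturbations of the imaginary jump}
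In this subsection
\[
V=i\sgn+W,\qquad W\in\W=\{W:\R\to\C\ :\ \|W\|_\W=\|\langle x\rangle W\|_{L^2}<\infty\}.
\]
Since $\W\subset L^1\cap L^2$, these are among the perturbations considered in \cite{BKN}.

Let $\Omega_R=\{z\in\Sigma:|\tau|>R\}$, which is a union of two half-strips. Let $X_R$ be the space of bounded continuous functions on $\overline{\Omega_R}$ that are holomorphic in $\Omega_R$ and whose boundary values lie in $H^1(\partial\Omega_R)$. Its norm is that of $H^1(\partial\Omega_R)$, taken with respect to arc length. We say that $F\in X_R$ is a \emph{portrait} of $W$ if, at high energy,
\begin{itemize}
\item the spectrum of $\LL_V$ consists of eigenvalues, which coincide with the zeros of $F$, multiplicities included;
\item $\displaystyle\varrho_V(z)=\frac{|F(z)|}{|z|\,N_V(\delta)}\,(1+o(1))$.
\end{itemize}
So the high-energy pseudospectra are, asymptotically, the sublevel sets of $|F|/(|z|N_V)$. Define
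\[
a_\pm(F)=-\limsup_{\tau\to\pm\infty}e^{-\pi|\tau|/2}\log|F(\tau)|\ \in[0,\infty].
\]
The equality $a_\pm(F)=0$ means that $F$ has no singular inner factor at the corresponding end of the band. The following classification is our main result.

\begin{theorem}\label{T:class}
Every $W\in\W$ has a portrait $F\in X_R$, for some $R$, with $a_\pm(F)<\infty$. Conversely, for any $R>0$ and any $F\in X_R$, the following are equivalent.
\begin{enumerate}[label=\textup{\textbf{\arabic*)}}]
\item $a_+(F)=a_-(F)=0$.
\item $F$ is a portrait of every element of a dense subset of $\W$.
\item $F$ is a portrait of potentials $W$ of arbitrarily small norm.
\end{enumerate}
\end{theorem}

For instance, $F$ can be $z^{-p}$ with $p>1/2$, or $z^{-1}\sin z$, or $e^{-z^2}$, or $e^{-\cosh z}$, and it can be chosen independently on the two half-strips. The extremal case $a_\pm>0$ also occurs, and it gives the fastest possible growth.

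\begin{theorem}\label{T:max}
For every $W\in\W$,
\[
\liminf_{\tau\to\pm\infty}e^{-\pi|\tau|/2}\log\|(\LL_V-\tau)^{-1}\|<\infty .
\]
This is optimal. For a dense set of $W\in\W$, the potential $V$ is smooth and tends to $\pm i$ at $\pm\infty$, the spectrum is finite in each sub-band, and there is $a=a(W)>0$ such that, at high energy,
\[
\log\|(\LL_V-z)^{-1}\|=a\cos\big(\tfrac{\pi\delta}2\big)\,e^{\pi|\tau|/2}\,(1+o(1)).
\]
\end{theorem}

By \cite[Thm.~2.5]{BKN}, a small perturbation creates no eigenvalues in a long initial portion of the band. The next statement describes what happens beyond that portion. Let $n_W(T)$ be the number of eigenvalues with $|\tau|<T$ and $|\delta|<1/2$.

\begin{corollary}\label{C:eig}
Let $(z_n)$ be a sequence in a sub-band. There is $W\in\W$ whose eigenvalues in this sub-band are the $z_n$, up to finitely many terms, if and only if
\begin{equation}\label{blaschke}
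\sum_ne^{-\pi|\Re z_n|/2}<\infty .
\end{equation}
In that case such $W$ are dense in $\W$. Moreover, $\limsup_{T\to\infty}T^{-1}\log n_W(T)=\pi/2$ for a residual set of $W\in\W$.
\end{corollary}

All these results concern scalar potentials, and none is claimed to be uniform up to the lines $\delta=\pm1$. We also do not determine which positive values $a_\pm$ can take.

\section{Resolvent and spectrum of $\LL_V$}\label{S:res}

Fix $M\ge1$ and $\gamma>0$. We call the pair $(V,z)$ \emph{admissible} if $z\in\Sigma$, $\|V\|_*\le M$ and
\begin{equation}\label{adm}
|E_z(y)|\le Me^{-\gamma|y-x|}|E_z(x)|\qquad\text{for }0\le x\le y\text{ and for }y\le x\le0 .
\end{equation}
If $V$ is dislocated, one choice of $M$ and $\gamma$ works for all $z$ in a given sub-band. In this section and the next, the constants and the meaning of ``large $|\tau|$'' depend only on $m$, $M$ and $\gamma$, unless we say otherwise. We write $E=E_z$.

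\subsection{The Riccati equation}
The equation $(\LL_V-z)u=f$ reads
\begin{equation}\label{system}
u_1'=i(z-V)u_1-imu_2+if_1,\qquad u_2'=-i(z-V)u_2+imu_1-if_2 .
\end{equation}
For $f=0$, the quotient $r=u_1/u_2$ satisfies
\begin{equation}\label{ric}
r'=2i(z-V)r-im(1+r^2),\qquad\text{that is,}\qquad(Er)'=-imE(1+r^2).
\end{equation}
If the quadratic term is dropped, the bounded solution on $\R_\pm$ is
\[
b(x)=im\int_x^{\pm\infty}\frac{E(y)}{E(x)}\,\dd y .
\]

\begin{lemma}\label{L:ric}
Let $(V,z)$ be admissible and let $|\tau|$ be large. On each half-line $\R_\pm$, equation \eqref{ric} has exactly one solution $r_\pm$ with $\sup|r_\pm|\le\gamma/(4mM)$. It is holomorphic in $z$. Writing $r=r_\pm$ on $\R_\pm$, we have
\begin{equation}\label{rbounds}
|b|+|r|\le C|\tau|^{-1},\qquad|r-b|\le C\tau^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $2izE=-E'+2iVE$,
\[
b(x)=\frac m{2z}+\frac{im}z\int_x^{\pm\infty}V(y)\frac{E(y)}{E(x)}\,\dd y=\OO(|\tau|^{-1}).
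\]
A bounded function solves \eqref{ric} on $\R_\pm$ if and only if
\[
r(x)=b(x)+im\int_x^{\pm\infty}\frac{E(y)}{E(x)}\,r(y)^2\,\dd y .
\]
By \eqref{adm}, the last term is at most $mM\gamma^{-1}\|r\|_\infty^2$. On the ball of radius $\gamma/(4mM)$ in $L^\infty$, it is bounded by $\|r\|_\infty/4$ and has Lipschitz constant at most $1/2$. The contraction principle gives existence, uniqueness and \eqref{rbounds}. The iterates are holomorphic in $z$, hence so is their limit.
\end{proof}

The central object of the paper is the mismatch of the two solutions,
\[
\Delta_V(z)=r_+(0)-r_-(0)=\OO(|\tau|^{-1}).
\]
Its linear counterpart is $b(0+)-b(0-)=imI_V(z)$.

\subsection{Integral form of the resolvent}

\begin{proposition}\label{P:res}
Let $(V,z)$ be admissible and let $|\tau|$ be large. Then $z$ belongs to the spectrum if and only if $\Delta_V(z)=0$, in which case it is an eigenvalue. The algebraic multiplicity of an isolated zero equals its order. Moreover,
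\begin{equation}\label{reduction}
\varrho_V(z)=\frac{|\Delta_V(z)|}{N_V(\delta)}\big(1+\OO(|\tau|^{-1})\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(x)=\exp\big(-i\int_0^x(z-V-mr)\big)$, so that $\phi^2=E\exp(2im\int_0^xr)$. By \eqref{rbounds}, $\phi$ satisfies \eqref{adm} with $\gamma/4$ in place of $\gamma$. On each half-line put $w=u_1-ru_2$. Using \eqref{ric}, the system \eqref{system} becomes triangular:
\[
w'=i(z-V-mr)w+i(f_1+rf_2),\qquad u_2'=-i(z-V-mr)u_2+imw-if_2 .
\]
Its square integrable solutions with $u_2$ continuous at $0$ are
\[
w(x)=-i\int_x^{\pm\infty}\frac{\phi(y)}{\phi(x)}(f_1+rf_2)\,\dd y\quad(\pm x>0),\qquad
u_2(x)=c\,\phi(x)+\int_0^x\frac{\phi(x)}{\phi(y)}(imw-if_2)\,\dd y,
\]
where $c\in\C$ is arbitrary. Both integral operators are dominated by a convolution with $Me^{-\gamma|x|/4}$. So they are uniformly bounded on $L^2$, and $\sum_j\sup_{[j,j+1]}|u|^2<\infty$, which gives $Vu\in L^2$. Hence $u\in H^1$ if and only if $u_1=w+ru_2$ is continuous at $0$. This condition reads
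\[
c\,\Delta_V(z)=w(0-)-w(0+)=i\int_\R\phi\,(f_1+rf_2)\,\dd y .
\]
If $\Delta_V(z)=0$, then $\psi=\phi\,(r,1)^T$ spans the kernel of $\LL_V-z$. Otherwise $z$ is in the resolvent set and
\begin{equation}\label{rankone}
(\LL_V-z)^{-1}f=\frac i{\Delta_V(z)}\Big(\int_\R\psi^Tf\,\dd y\Big)\psi+T(z)f,\qquad\|T(z)\|\le C .
\end{equation}
Here $\psi\ne0$ and $T$ are holomorphic in $z$. So at an isolated zero of $\Delta_V$ the resolvent has a pole of the same order. As the kernel is one-dimensional, this order is the algebraic multiplicity.

Finally, $N_V(\delta)\ge1/C$ and $\|\psi\|^2=N_V(\delta)(1+\OO(|\tau|^{-1}))$. From \eqref{rankone}, the resolvent norm is $\|\psi\|^2/|\Delta_V|+\OO(1)$. Since $\Delta_V=\OO(|\tau|^{-1})$, this is \eqref{reduction}.
\end{proof}

\section{The resolvent norm of $\LL_V$ inside the instability band}\label{S:norm}

We approximate $V$ by an entire function, for which both $\Delta$ and $I$ are exponentially small. The gain in Theorem~\ref{T:formula} arises because $\Delta$ and $imI$ respond to a change of potential in almost the same way.

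\subsection{Preliminary estimates}

\begin{lemma}\label{L:compare}
Let $(V,z)$ and $(\widetilde V,z)$ be admissible and let $|\tau|$ be large. Then
\[
|I_V-I_{\widetilde V}|\le C|\tau|^{-1}\mathcal E,\qquad
\big|(\Delta_V-imI_V)-(\Delta_{\widetilde V}-imI_{\widetilde V})\big|\le C\tau^{-2}\mathcal E,
\]
where $\mathcal E=\int_\R\langle x\rangle e^{C|x|/|\tau|}\,|E|\,|V-\widetilde V|\,\dd x$ and $E$ corresponds to $V$.
\end{lemma}

\begin{proof}
Let $\tilde r$ and $\tilde b$ correspond to $\widetilde V$, and put $P(x)=\exp\big(im\int_0^x(r+\tilde r)\big)$. On each half-line,
\[
\big(EP(r-\tilde r)\big)'=-2iEP\tilde r\,(V-\widetilde V),\qquad\big(E(b-\tilde b)\big)'=-2iE\tilde b\,(V-\widetilde V).
\]
Integration gives
\[
\Delta_V-\Delta_{\widetilde V}=2i\int_\R EP\tilde r\,(V-\widetilde V),\qquad im(I_V-I_{\widetilde V})=2i\int_\R E\tilde b\,(V-\widetilde V).
\]
By \eqref{rbounds}, $|\tilde b|\le C|\tau|^{-1}$ and $|P\tilde r-\tilde b|\le C\tau^{-2}\langle x\rangle e^{C|x|/|\tau|}$. Both claims follow.
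\end{proof}

\begin{lemma}\label{L:shift}
Let $(V,z)$ be admissible, let $\tau>0$ be large and let $0<h\le1$. Suppose that $V$ is holomorphic near the strip $-h\le\Im x\le0$, and put $V_h=V(\cdot-ih)$. Assume that
\[
\|V_h\|_*\le M\qquad\text{and}\qquad\sup_{\xi\in\R}\int_0^h|V(\xi-iy)|\,\dd y\le M .
\]
Then $(V_h,z)$ is admissible with $Me^{4M}$ in place of $M$, and
\[
I_V(z)=E_z(-ih)\,I_{V_h}(z),\qquad\Delta_V(z)=E_z(-ih)\,\Delta_{V_h}(z)\big(1+\OO(\tau^{-1})\big).
\]
In particular $|I_V|+|\Delta_V|\le Ce^{-2h\tau}$. For $\tau<0$ the same holds with the strip $0\le\Im x\le h$.
\end{lemma}

\begin{proof}
Admissibility and the identity for $I_V$, which is valid for all real $\tau$, follow from Cauchy's theorem. Also, $e^{2h\tau}|E_z(-ih)|$ lies between $e^{-2M}$ and $e^{2M}$.

Let $r_\pm$ be the solutions given by Lemma~\ref{L:ric} on the two halves of the line $\Im x=-h$. They are quotients of solutions of the linear system \eqref{system} with $f=0$, so they extend meromorphically to the strip. For $\pm\xi\ge0$, the function $\chi(y)=r_\pm(\xi-ih+iy)$ satisfies
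\[
\chi'=-2(z-V)\chi+m(1+\chi^2),\qquad0\le y\le h .
\]
As long as $|\chi|\le1$, variation of constants gives
\[
|\chi(y)|\le e^{2M}\Big(|\chi(0)|+2m\int_0^ye^{-2\tau(y-t)}\,\dd t\Big)\le\frac C\tau .
\]
By continuity, this bound holds for all $y\in[0,h]$. The uniqueness in Lemma~\ref{L:ric} shows that the restrictions of $r_\pm$ to $\R_\pm$ are the solutions associated with $V$. On the segment from $-ih$ to $0$, the difference $D=r_+-r_-$ satisfies $(ED)'=-im(r_++r_-)ED$. This gives the formula for $\Delta_V=D(0)$. For $\tau<0$, the vertical equation is contracting in the downward direction, and the proof is the same.
\end{proof}

\subsection{Proof of Theorem~\ref{T:formula}}
The theorem follows from \eqref{reduction} and the next proposition.

\begin{proposition}\label{P:born}
Let $(V,z)$ be admissible, $s\ge1$, $0<\epsilon<1$ and $g=g_\delta\in H^s(\R)$. For large $|\tau|$,
\[
|I_V(z)|\le C|\tau|^{-s+\epsilon},\qquad|\Delta_V(z)-imI_V(z)|\le C|\tau|^{-s-1+\epsilon}.
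\]
Here the constants may also depend on $s$, $\epsilon$ and an upper bound for $\|g\|_{H^s}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\eta$ be a function whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$, with $\int\eta=1$. Put
\[
h=|\tau|^{-1+\epsilon/(2s)},\qquad\eta_h=h^{-1}\eta(\cdot/h),\qquad\widetilde V=\eta_h*V .
\]
The function $\eta$ is entire and decays faster than any power, uniformly for $|\Im x|\le1$. Hence $\widetilde V$ is entire, and
\[
\|\widetilde V(\cdot+iy)\|_*\le C,\qquad|\widetilde V(\xi+iy)|\le Ch^{-1/2}\qquad\text{for }|y|\le h .
\]
Moreover $|\int_x^y(\widetilde V-V)|\le C$ for all real $x,y$. So $(\widetilde V,z)$ is admissible with a larger $M$, and Lemma~\ref{L:shift} gives
\begin{equation}\label{smoothsmall}
|I_{\widetilde V}|+|\Delta_{\widetilde V}|\le Ce^{-2h|\tau|}=C\exp\big(-2|\tau|^{\epsilon/(2s)}\big).
\end{equation}

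\emph{Step 2.} Choose $\ell>0$, depending only on $M$, such that $|g(x)/g(a)-1|\le1/2$ whenever $|x-a|\le3\ell$. We claim that
\begin{equation}\label{local}
\int_{a-\ell}^{a+\ell}|g|\,|V-\widetilde V|\,\dd x\le Ch^{s-1}\qquad\text{for all }a\in\R .
\end{equation}
Let $\chi$ be a fixed smooth function with $0\le\chi\le1$, equal to $1$ on $[-2\ell,2\ell]$ and supported in $[-3\ell,3\ell]$. Put
\[
u=\chi(\cdot-a)\Big(\frac g{g(a)}-1\Big),\qquad f=\frac1{2i}\big(\log(1+u)\big)' .
\]
Since $g'=2i(V-i\delta)g$, we have $f=V-i\delta$ for $|x-a|\le2\ell$, and $\|f\|_{L^2}\le C$. Moser's composition estimate \cite[Sec.~3.1]{Taylor} states that $\|\log(1+u)\|_{H^s}\le C\|u\|_{H^s}$ when $|u|\le1/2$. As $|g(a)|\le M$, it gives $\|f\|_{H^{s-1}}\le C/|g(a)|$.

For $|x-a|\le\ell$ we can write
\[
V-\widetilde V=(f-\eta_h*f)-\eta_h*(V-i\delta-f).
\]
The first term has $L^2$ norm at most $Ch^{s-1}/|g(a)|$. The second is smaller than any power of $h$, because $V-i\delta-f$ vanishes for $|x-a|\le2\ell$ and $\|V-i\delta-f\|_*\le C$. This proves \eqref{local}.

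\emph{Step 3.} We estimate $\mathcal E$ in Lemma~\ref{L:compare}, noting that $|E|=|g|$. By \eqref{adm}, the region $|x|>A\log|\tau|$ contributes $\OO(|\tau|^{-s})$ if the constant $A$ is large enough. By \eqref{local}, the rest contributes $\OO(h^{s-1}\log^2|\tau|)$. Thus $\mathcal E\le C|\tau|^{-s+1+\epsilon}$. Lemma~\ref{L:compare} and \eqref{smoothsmall} complete the proof.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C:sob}]
Let $L^2_t$ be the space of functions of $\tau$ that are square integrable at infinity with weight $|\tau|^{2t}$. By Plancherel's theorem, $g_\delta\in H^t$ if and only if $I_V\in L^2_t$. If this holds for some $t\ge1$, then Theorem~\ref{T:formula} gives
\begin{equation}\label{boot}
\varrho_V-m|I_V|/N_V=\OO(|\tau|^{-t-7/8}),
\end{equation}
and the right-hand side belongs to $L^2_{t+1/4}$. Taking $t=\max(s,1)$ shows that $g_\delta\in H^s$ implies $\varrho_V\in L^2_s$. Conversely, if $\varrho_V\in L^2_s$ and $g_\delta\in H^t$, then $g_\delta\in H^{\min(s,t+1/4)}$. Starting from $t=1$, we reach $H^s$ in finitely many steps. This proves \textbf{1)}.

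By \textbf{1)} and Plancherel's theorem, either condition in \textbf{2)} implies $g_\delta\in H^t$ for $t=\max(1,s-3/4)$. Then \eqref{boot} is $o(|\tau|^{-s})$, which proves \textbf{2)}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:arctan}]
Integrating $V$, we find
\[
g_0(x)=(1+ix)^{\frac2\pi(1+ix)}\,(1-ix)^{\frac2\pi(1-ix)} .
\]
This function is even, so $I_V(-z)=I_V(z)$, and it is holomorphic outside the cuts $\pm i[1,\infty)$. Let $\tau\to+\infty$. Moving the contour down to $\Im x=-2$, around the lower cut, gives
\begin{align*}
I_V(z)&=2e^{-2z}\int_0^1(2+t)^{\frac2\pi(2+t)}\,t^{-2t/\pi}\sin(2t)\,e^{-2zt}\,\dd t+\OO(e^{-4\tau})\\
&=2^{4/\pi}z^{-2}e^{-2z}(1+o(1)).
\end{align*}
In particular $|I_V(w)|\le C\langle w\rangle^{-2}e^{-2|\Re w|}$ for all $w$ in a sub-band.

The singularity of $V$ at $-i$ is logarithmic, so Lemma~\ref{L:shift} applies with constants independent of $h<1$. It gives $|I_{V_h}(w)|\le C\langle w\rangle^{-2}$. Hence the functions $g_\delta$ associated with $V_h$ are bounded in $H^{7/5}$. By Proposition~\ref{P:born},
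\[
\Delta_{V_h}(z)=imI_{V_h}(z)+\OO(\tau^{-11/5})
\]
uniformly in $h<1$. For $h=1-1/\tau$, the modulus of $I_{V_h}(z)$ is comparable to $\tau^{-2}$. Using Lemma~\ref{L:shift} again, we get $\Delta_V=imI_V(1+o(1))$. The case $\tau\to-\infty$ is the same with the upper strip, and \eqref{reduction} gives the result.
\end{proof}

\section{Perturbations of the imaginary jump}\label{S:pert}

From now on $V=i\sgn+W$ with $W\in\W$. By Proposition~\ref{P:res}, a function $F\in X_R$ is a portrait of $W$ whenever, at high energy, $z\Delta_V$ equals $F$ times a holomorphic function tending to $1$.

We cannot prescribe $\Delta_V$ exactly, because it is constrained by its analytic continuation through the gaps of the essential spectrum. Instead we solve $z\Delta_V=F+\Theta Y$ with $Y\in X_R$. The multiplier $\Theta$ will be close to $1$ on a large bounded set and much smaller than $F$ at infinity.

We use the following facts about $X_R$, with constants independent of $R$. By Sobolev's inequality and the maximum principle, $\sup|Y|\le C\|Y\|_{X_R}$. Hence $X_R$ is complete and $\|Y_1Y_2\|\le C\|Y_1\|\|Y_2\|$. A holomorphic function $\Theta$ with $\sup(|\Theta|+|\Theta'|)<\infty$ is a multiplier, of norm at most $C$ times this quantity. Elements of $X_R$ tend to zero at infinity and satisfy Cauchy's formula.

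The Cauchy integral over a polygonal curve maps $L^2$ boundedly into $L^2$ of the curve, and of the segments inside it; this is an elementary case of \cite{David}. It also commutes with differentiation. Therefore it maps compactly supported functions in $H^1(\partial\Omega_R)$ boundedly into $X_R$, and restriction maps $X_R$ into $X_{R'}$ for $R'>R$.

\subsection{The function $\Delta_V$ up to the edges of the band}
Define
\[
k_\pm(z)=\sqrt{(z\mp i)^2-m^2},\qquad q_\pm(z)=\frac m{z\mp i+k_\pm(z)},\qquad p_\pm(z)=2zq_\pm(z),
\]
with the branch for which $k_\pm\sim z$ at infinity. Near infinity, $k_\pm$ is univalent, $k_\pm'=1+\OO(z^{-2})$, and $p_\pm$ is holomorphic with $p_\pm(\infty)=m$. We always take $R$ so large that $\Omega_R$ lies well inside this neighbourhood.

Let $\Gamma_\pm$ be the part of $\partial\Omega_R$ on the line $\delta=\pm1$. On $\overline{\Omega_R}$ we have $\pm\Im k_\pm\le0$, with equality on $\Gamma_\pm$. Arc length on $k_\pm(\partial\Omega_R)$ is a Carleson measure for the closed half-plane. So the theorems of Plancherel and Carleson \cite[Ch.~II]{Garnett} give
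\begin{equation}\label{carleson}
\Big\|\int_{\R_\pm}e^{-2ik_\pm x}f(x)\,\dd x\Big\|_{L^2(\partial\Omega_R)}\le C\|f\|_{L^2(\R_\pm)} .
\end{equation}
Applying this to $f$ and to $xf$, we see that
\[
\mathcal LU=ip_+\int_0^\infty e^{-2ik_+x}U\,\dd x+ip_-\int_{-\infty}^0e^{-2ik_-x}U\,\dd x
\]
defines a bounded operator $\mathcal L:\W\to X_R$. Put
\[
\Phi_0=z(q_+-q_-)=\frac{im}z+\OO(z^{-2}),\qquad\omega(x)=\exp\Big(2i\int_0^xW\Big),\qquad U=\omega W .
\]

\begin{lemma}\label{L:Phi}
Let $\mathcal B$ be a ball in $\W$. For all sufficiently large $R$ there is a holomorphic map $\Phi:\mathcal B\to X_R$ such that $\Phi(W)=z\Delta_V$ at high energy, $\Phi(0)=\Phi_0$ if $0\in\mathcal B$, and
\begin{equation}\label{nearlylinear}
\|\Phi(W)-\Phi_0-\mathcal LU\|_{X_R}\le CR^{-2}.
\end{equation}
The constant $C$ depends only on $m$ and $\mathcal B$.
\end{lemma}

\begin{proof}
We work on $\R_+$ and write $k,q,p$ for $k_+,q_+,p_+$. The function $q$ satisfies $m(1+q^2)=2(z-i)q$ and $m(1-q^2)=2kq$. Therefore the substitution
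\[
r=\frac{q+mv/k}{1+mqv/k}
\]
turns \eqref{ric} into
\[
v'=2ikv-iW(1+2v+\alpha v+\beta v^2),\qquad\alpha=2\Big(\frac{z-i}k-1\Big),\quad\beta=\frac{m^2}{k^2}.
\]
The functions $\alpha$ and $\beta$ are multipliers of $X_R$ of norm $\OO(R^{-2})$. We solve this equation in the integral form
\begin{equation}\label{veq}
v(x)=\frac i{\omega(x)}\int_x^\infty e^{-2ik(y-x)}U(y)\big(1+\alpha v(y)+\beta v(y)^2\big)\,\dd y .
\end{equation}
For $W\in\mathcal B$, the quantities $\|\omega^{\pm1}\|_\infty$ and $\|U\|_\W$ are bounded, hence so is $\|U\|_{L^1}$.

Consider the Banach space of continuous maps $v:\R_+\to X_R$ with norm
\[
[v]=\sup_{x\ge0}\big(\|v(x)\|_{X_R}+\langle x\rangle\|v(x)\|_{L^2(\partial\Omega_R)}\big).
\]
It satisfies $[v_1v_2]\le C[v_1][v_2]$. By \eqref{carleson}, the term in \eqref{veq} that does not contain $v$ has norm at most $C\|U\|_\W$. For $t\ge0$ we have $|e^{-2ikt}|\le1$ and
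\[
\|e^{-2ikt}Y\|_{X_R}\le\|Y\|_{X_R}+Ct\|Y\|_{L^2(\partial\Omega_R)}.
\]
Since $y-x\le\langle y\rangle$ and $\langle x\rangle\le\langle y\rangle$ for $0\le x\le y$, the operator $v\mapsto\int_x^\infty e^{-2ik(y-x)}U(y)v(y)\,\dd y$ has norm at most $C\|U\|_{L^1}$.

It follows that, for large $R$, the right-hand side of \eqref{veq} is a contraction on a ball of fixed radius. Its fixed point is holomorphic in $W$, being a uniform limit of holomorphic iterates, and
\[
v(0)=i\int_0^\infty e^{-2iky}U(y)\,\dd y+\OO(R^{-2})\qquad\text{in }X_R .
\]
The corresponding $r$ is $\OO(|z|^{-1})$ uniformly in $x$. By Lemma~\ref{L:ric} it equals $r_+$ at high energy. Moreover,
\[
z(r(0)-q)=\frac{p\,v(0)}{1+mqv(0)/k}=p\,v(0)+\OO(R^{-2})\qquad\text{in }X_R .
\]
On $\R_-$ we argue in the same way with $k_-$, $q_-$ and $z+i$, replacing $\int_x^\infty$ by $-\int_{-\infty}^x$. Subtracting the two results defines $\Phi$ and gives \eqref{nearlylinear}.
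\end{proof}

\subsection{An approximate right inverse}

\begin{lemma}\label{L:inverse}
There is a linear operator $S:X_R\to\W$, with norm bounded independently of $R$, such that $K=I-\mathcal LS$ satisfies
\begin{equation}\label{Kbound}
\|KY\|_{X_R}\le C\|Y\|_{H^1(\partial\Omega_R\cap\{|\tau|\le R+2\})}+C\|Y/z\|_{L^1(\partial\Omega_R)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of $|\tau|-R$ that vanishes for $|\tau|\le R+1$ and equals $1$ for $|\tau|\ge R+2$. Define $y_\pm\in H^1(\R)$ by $y_\pm(k_\pm(w))=\chi(w)Y(w)/p_\pm(w)$ for $w\in\Gamma_\pm$, and by zero on the rest of $\R$. Put
\[
(SY)(x)=\frac1{\pi i}\int_\R y_\pm(t)e^{2itx}\,\dd t\qquad\text{for }\pm x>0 .
\]
By Plancherel's theorem, $\|SY\|_\W\le C\|Y\|_{X_R}$. Give $\partial\Omega_R$ its positive orientation. Integrating first in $x$, we find for $z\in\Omega_R$ that
\[
(\mathcal LSY)(z)=\frac1{2\pi i}\sum_\pm\int_{\Gamma_\pm}\chi(w)Y(w)\frac{Q_\pm(z,w)}{w-z}\,\dd w,\qquad
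Q_\pm(z,w)=\frac{p_\pm(z)}{p_\pm(w)}\,\frac{k_\pm'(w)(w-z)}{k_\pm(w)-k_\pm(z)} .
\]
Subtracting this from Cauchy's formula gives
\[
(KY)(z)=\frac1{2\pi i}\int_{\partial\Omega_R}\frac{(1-\chi)Y}{w-z}\,\dd w+\frac1{2\pi i}\sum_\pm\int_{\Gamma_\pm}\chi Y\,\frac{1-Q_\pm(z,w)}{w-z}\,\dd w .
\]
The first term is bounded by the first norm in \eqref{Kbound}. The function $Q_\pm$ is holomorphic in $(1/z,1/w)$ near $(0,0)$ and equals $1$ on the diagonal. So $1-Q_\pm$ is divisible by $1/z-1/w=(w-z)/(zw)$. Hence the kernel of the second term and its $z$-derivative are $\OO(|zw|^{-1})$, which gives the second norm in \eqref{Kbound}.
\end{proof}

We call a sequence $(\Theta_n)$ of holomorphic functions on $\Omega_R$ an \emph{approximate identity} if
\[
|\Theta_n|\le1,\qquad|\Theta_n'|\le3\pi,\qquad|1-\Theta_n|+|\Theta_n'|\to0\ \text{ uniformly on bounded subsets of }\Omega_R .
\]
The multipliers $1-\Theta_n$ are then bounded independently of $n$ and $R$. By dominated convergence they tend to zero strongly on $X_R$. By \eqref{Kbound} and the Cauchy--Schwarz inequality, also
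\begin{equation}\label{Ksmall}
\|K(1-\Theta_n)\|\to0\qquad\text{as }n\to\infty .
\end{equation}

The next proposition is the nonlinear step. It is an open mapping argument of Lyusternik--Graves type.

\begin{proposition}\label{P:solve}
Let $W_0\in\W$. The following holds for all sufficiently large $R$. If $(\Theta_n)$ is an approximate identity and $(F_n)$ converges in $X_R$, then there are $W_n\to W_0$ in $\W$ such that
\[
\Phi(W_n)-F_n\in\Theta_nX_R\qquad\text{for all large }n .
\]
\end{proposition}

\begin{proof}
Let $U_0$ correspond to $W_0$. Since $1+2i\int_0^xU_0=\exp(2i\int_0^xW_0)$ is bounded away from zero, the map $W\mapsto U$ has the bounded holomorphic inverse
\[
W=\frac U{1+2i\int_0^xU}
\]
on a ball around $U_0$. On this ball define
\[
\mathcal N(U)=\Phi(W)-\Phi(W_0)-\mathcal L(U-U_0).
\]
This map is holomorphic and vanishes at $U_0$, and by \eqref{nearlylinear} it is $\OO(R^{-2})$. By Cauchy's estimate, it has Lipschitz constant $\OO(R^{-2})$ on the ball of half the radius.

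Therefore, for large $R$ and every $n$, the map $Y\mapsto\mathcal N(U_0+S(1-\Theta_n)Y)$ has Lipschitz constant at most $1/4$ on a fixed ball around $0$ in $X_R$. Fix such an $R$ and put
\[
J_n=(1-\Theta_n)\big(F_n-\Phi(W_0)\big),
\]
so that $J_n\to0$ in $X_R$. For large $n$, \eqref{Ksmall} and the contraction principle give a solution $Y_n$ of
\[
Y=J_n+K(1-\Theta_n)Y-\mathcal N\big(U_0+S(1-\Theta_n)Y\big),
\]
with $\|Y_n\|\le2\|J_n\|$. Let $W_n$ correspond to $U_n=U_0+S(1-\Theta_n)Y_n$. Then $W_n\to W_0$. Since $\mathcal LS=I-K$,
\begin{align*}
\Phi(W_n)&=\Phi(W_0)+(1-\Theta_n)Y_n-K(1-\Theta_n)Y_n+\mathcal N(U_n)\\
&=\Phi(W_0)-\Theta_nY_n+J_n\\
&=F_n-\Theta_n\big(F_n-\Phi(W_0)+Y_n\big).\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the multipliers}
The variable
\[
\zeta=\sinh\big(\tfrac\pi2(\pm z-R)\big),\qquad\pm\tau>R,
\]
maps each half of $\Omega_R$ conformally onto the half-plane $\Re\zeta>0$. We have $|\dd\zeta/\dd z|\le\frac\pi2(1+|\zeta|)$ and $|\zeta|\sim\frac12e^{\pi(|\tau|-R)/2}$. High energy corresponds to $\zeta\to\infty$ in \emph{sectors} $|\arg\zeta|\le\theta<\pi/2$. We treat the two halves separately and regard functions on them as functions of $\zeta$.

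We recall the canonical factorisation in the half-plane \cite[Ch.~II]{Garnett}, \cite[Ch.~III]{Koosis}. If $f\not\equiv0$ is holomorphic for $\Re\zeta>0$ and $|f|\le1$, then
\begin{equation}\label{factor}
-\log|f(\zeta)|=A\Re\zeta+\int_\R\frac{\Re\zeta}{|\zeta-it|^2}\,\dd\mu(t)+\sum_c\log\Big|\frac{\zeta+\bar c}{\zeta-c}\Big| ,
\end{equation}
and this representation is unique. The sum runs over the zeros of $f$, the measure $\mu$ is non-negative, and
\begin{equation}\label{factor2}
\int_\R\frac{\dd\mu(t)}{1+t^2}+\sum_c\frac{\Re c}{1+|c|^2}<\infty,\qquad
A=-\limsup_{\xi\to+\infty}\frac{\log|f(\xi)|}\xi\in[0,\infty).
\end{equation}
In particular $|f|\le e^{-A\Re\zeta}$. For $f=F/\sup|F|$ we have $A=2e^{\pi R/2}a_\pm(F)$.

If a family of points in the half-plane satisfies $\sum1/\Re c<\infty$, then its Blaschke product has the properties
\begin{equation}\label{Bprod}
B(\zeta)=\prod_c\frac{1-\zeta/c}{1+\zeta/\bar c},\qquad|B|\le1,\qquad B(0)=1,\qquad\Big|\frac{\dd B}{\dd\zeta}\Big|\le\sum_c\frac2{\Re c}.
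\end{equation}
Indeed, each factor has modulus at most $1$, and its derivative has modulus $2\Re c/|\zeta+\bar c|^2$.

Suppose that $0<\epsilon_n\le1$ and $\epsilon_n\to0$, and that $B_n$ are such products, possibly empty, with $|\dd B_n/\dd\zeta|\le\epsilon_n$. Then
\begin{equation}\label{Theta}
\Theta_n=\frac{B_n(\zeta)\,e^{-\epsilon_n\zeta}}{1+\epsilon_n\zeta}
\end{equation}
is an approximate identity. This is because $\Theta_n=1$ at $\zeta=0$, $|\dd\Theta_n/\dd\zeta|\le3\epsilon_n/|1+\epsilon_n\zeta|$ and $|1+\epsilon_n\zeta|\ge\max(1,\epsilon_n|\zeta|)$.

\begin{lemma}\label{L:Theta}
Let $F\in X_R$ satisfy $a_\pm(F)=0$. There is an approximate identity such that, for each $n$, the quotient $\Theta_n/F$ is holomorphic and tends to zero at high energy.
\end{lemma}

\begin{proof}
For $j\ge1$ let $\Lambda_j=\{|\arg\zeta|\le\frac\pi2-\frac1j,\ |\zeta|\ge t_j\}$. By \eqref{factor2}, we can choose $t_j$ so large that the zeros of $F$ in $\Lambda_j$ satisfy $\sum1/\Re c\le2^{-j-1}$. Let $B_n$ be the product \eqref{Bprod} over the zeros of $F$ in $\bigcup_{j\ge n}\Lambda_j$. Define $\Theta_n$ by \eqref{Theta} with $\epsilon_n=2^{1-n}$.

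Fix $n$ and let $f=F/(B_n\sup|F|)$. Then $|f|\le1$. Since $|f|\ge|F|/\sup|F|$, the coefficient $A$ of $f$ vanishes. The zeros of $f$ in any given sector form a bounded set. So, for large $\zeta$ in a fixed sector, every zero $c$ of $f$ and every real $t$ satisfy
\[
|\zeta-c|\ge C^{-1}(|\zeta|+|c|),\qquad|\zeta-it|\ge C^{-1}(|\zeta|+|t|).
\]
Each term of the sum in \eqref{factor} is at most $2\Re\zeta\Re c/|\zeta-c|^2$. Hence, by dominated convergence,
\[
-\log|f(\zeta)|\le C|\zeta|\Big(\int_\R\frac{\dd\mu(t)}{|\zeta|^2+t^2}+\sum_c\frac{\Re c}{|\zeta|^2+|c|^2}\Big)=o(|\zeta|).
\]
Therefore $\Theta_n/F$ is holomorphic far out in the sector, and $|\Theta_n/F|\le\exp(-\epsilon_n\Re\zeta+o(|\zeta|))\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:class}}
Let $W\in\W$. According to \cite[Sec.~3]{BKN}, the resolvent set of $\LL_{i\sgn}$ is the connected set
\[
\mathcal R=\C\setminus\{|\Re z|\ge m,\ |\Im z|=1\}.
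\]
Since $W\in L^2$, the operator $W(\LL_{i\sgn}-z)^{-1}$ is compact for $z\in\mathcal R$, and its norm tends to zero as $z\to i\infty$. By the analytic Fredholm theorem, the spectrum of $\LL_V$ in $\mathcal R\supset\Sigma$ consists of isolated eigenvalues of finite multiplicity. Proposition~\ref{P:res} then shows that $F=\Phi(W)\in X_R$ does not vanish identically on either half-strip, and that it is a portrait of $W$. By \eqref{factor2}, $a_\pm(F)<\infty$. This proves the first claim.

\emph{\textbf{1)} implies \textbf{2)}.} Let $W_0\in\W$. By restricting $F$, we may assume that $R$ is as large as Proposition~\ref{P:solve} requires. Apply that proposition with $F_n=F$ and with the approximate identity of Lemma~\ref{L:Theta}. We obtain $W_n\to W_0$ and bounded functions $Z_n\in X_R$ such that
\[
\Phi(W_n)=F\Big(1+Z_n\frac{\Theta_n}F\Big).
\]
At high energy, the last factor is holomorphic and tends to $1$. So $F$ is a portrait of $W_n$.

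\emph{\textbf{2)} implies \textbf{3)}.} This is immediate.

\emph{\textbf{3)} implies \textbf{1)}.} Let $F$ be a portrait of $W_n$, where $W_n\to0$, and fix $R$ as in Lemma~\ref{L:Phi} for the unit ball. By \eqref{reduction}, $a_\pm(\Phi(W_n))=a_\pm(F)$. Suppose that one of these numbers is positive. Then \eqref{factor} gives $|\Phi(W_n)|\le Ce^{-A\Re\zeta}$ on the corresponding half-strip, with $C$ and $A>0$ independent of $n$. Letting $n\to\infty$, we get the same bound for $\Phi_0\sim im/z$, which is false. \qed

\subsection{Proof of Theorem~\ref{T:max}}
The lower limits in the first claim equal $a_\pm(\Phi(W))$, which are finite. For the second claim, let $W_0\in\W$ and apply Proposition~\ref{P:solve} with
\[
\Theta_n=\frac{e^{-\zeta/n}}{1+\zeta/n},\qquad F_n=\frac{e^{-\zeta/(2n)}}{(1+\zeta)^2}.
\]
By dominated convergence, $F_n\to(1+\zeta)^{-2}$ in $X_R$. We obtain $W_n\to W_0$ with $\Phi(W_n)-F_n\in\Theta_nX_R$. Fix a large $n$ and write $W=W_n$.

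Since $\Theta_n/F_n\to0$ at high energy, $F_n$ is a portrait of $W$. It has no zeros, so the spectrum is finite in each sub-band. Moreover,
\[
\log\|(\LL_V-z)^{-1}\|=\frac{\Re\zeta}{2n}+\OO(|\tau|),\qquad\Re\zeta=\cos\big(\tfrac{\pi\delta}2\big)\sinh\big(\tfrac\pi2(|\tau|-R)\big).
\]
This is the stated growth. By Corollary~\ref{C:sob}, $g_0\in H^s$ for every $s$, so $V=g_0'/(2ig_0)$ is smooth.

It remains to show that $W(x)\to0$ as $|x|\to\infty$. The function $\Phi(W)$ is $\OO(|\zeta|^{-1})$, hence integrable on $\Gamma_+$. As \eqref{nearlylinear} holds for all large $R$, we have $\Phi(W)=\Phi_0+\mathcal LU+\OO(|z|^{-2})$ pointwise. Parametrise $\Gamma_+$ by $t=k_+(z)\in\R$. Then
\[
k_-=t+2i+\OO(t^{-2}),\qquad p_\pm=m+\OO(|t|^{-1}),\qquad\Phi_0=\frac{im}t+\OO(t^{-2}).
\]
By \eqref{carleson}, the errors in $p_\pm$ contribute integrable terms. It follows that
\[
t\longmapsto\int_\R e^{-2itx}\Big(e^{4\min(x,0)}U(x)+2ie^{-x}\mathbf 1_{\R_+}(x)\Big)\,\dd x
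\]
is integrable at infinity. It is also bounded, so it belongs to $L^1(\R)$. By the Riemann--Lebesgue lemma, $U(x)\to0$ as $x\to+\infty$, and so does $W=U/\omega$. The same argument on $\Gamma_-$ deals with $x\to-\infty$. \qed

\subsection{Proof of Corollary~\ref{C:eig}}
At high energy, the eigenvalues are the zeros of $\Phi(W)$, and only finitely many lie in a bounded part of a sub-band. In a sub-band, $\Re\zeta$ and $|\zeta|$ are both comparable to $e^{\pi|\tau|/2}$ for large $|\tau|$. So \eqref{blaschke} follows from \eqref{factor2}.

Conversely, assume \eqref{blaschke}. Fix $R$ and discard the finitely many $z_n$ with $|\Re z_n|\le R+1$. On each half-strip, the images $c$ of the remaining points satisfy $\sum1/\Re c<\infty$. Let $B$ be their product \eqref{Bprod}, and let
\[
F=\frac{B(\zeta)}{(1+\zeta)^2}.
\]
Then $|F|+|\dd F/\dd z|\le C/(1+|\zeta|)$, so $F\in X_R$. The representation \eqref{factor} of a Blaschke product has $A=0$, so $a_\pm(F)=0$. By Theorem~\ref{T:class}, $F$ is a portrait of a dense set of potentials. These have the required eigenvalues.

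Finally, \eqref{blaschke} gives $n_W(T)=\OO(e^{\pi T/2})$ for every $W$. For $j\ge1$ let
\[
\mathcal U_j=\big\{W\in\W:\ n_W(T)>e^{(\pi/2-1/j)T}\text{ for some }T>j\big\}.
\]
This set is open, because isolated eigenvalues of finite multiplicity are stable under relatively small perturbations. It is dense, by the first part applied to $z_n=\frac2\pi\log(n\log^2n)$, $n\ge2$. On the residual set $\bigcap_j\mathcal U_j$ the upper limit equals $\pi/2$. \qed

\begin{thebibliography}{99}

\bibitem{ANS} A.~Arnal, T.~Nguyen Duc and P.~Siegl, \emph{Resolvent estimates for one-dimensional Dirac operators with imaginary potentials}, arXiv:2606.16049 (2026).

\bibitem{AS} A.~Arnal and P.~Siegl, \emph{Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials}, J. Funct. Anal. 284 (2023), 109856.

\bibitem{Bogli} S.~B\"ogli, \emph{Schr\"odinger operator with non-zero accumulation points of complex eigenvalues}, Comm. Math. Phys. 352 (2017), 629--639.

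\bibitem{BKN} L.~Boulton, D.~Krej\v{c}i\v{r}\'ik and T.~Nguyen Duc, \emph{Spectral analysis of Dirac operators for dislocated potentials with a purely imaginary jump}, J. Spectr. Theory 15 (2025), 1167--1239. Numbering as in arXiv:2409.06480.

\bibitem{CH} T.~Christiansen and P.~D.~Hislop, \emph{The resonance counting function for Schr\"odinger operators with generic potentials}, Math. Res. Lett. 12 (2005), 821--826.

\bibitem{David} G.~David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 157--189.

\bibitem{Davies} E.~B.~Davies, \emph{Semi-classical states for non-self-adjoint Schr\"odinger operators}, Comm. Math. Phys. 200 (1999), 35--41.

\bibitem{DHK} M.~Demuth, M.~Hansmann and G.~Katriel, \emph{On the distribution of eigenvalues of non-selfadjoint operators}, arXiv:0802.2468 (2008).

\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand and M.~Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. 57 (2004), 384--415.

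\bibitem{DM} P.~Djakov and B.~Mityagin, \emph{Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators}, Russian Math. Surveys 61 (2006), 663--766.

\bibitem{Garnett} J.~B.~Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{HK} R.~Henry and D.~Krej\v{c}i\v{r}\'ik, \emph{Pseudospectra of the Schr\"odinger operator with a discontinuous complex potential}, J. Spectr. Theory 7 (2017), 659--697.

\bibitem{Koosis} P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{KN} D.~Krej\v{c}i\v{r}\'ik and T.~Nguyen Duc, \emph{Pseudomodes for non-self-adjoint Dirac operators}, J. Funct. Anal. 282 (2022), 109440.

\bibitem{KS} D.~Krej\v{c}i\v{r}\'ik and P.~Siegl, \emph{Pseudomodes for Schr\"odinger operators with complex potentials}, J. Funct. Anal. 276 (2019), 2856--2900.

\bibitem{N} T.~Nguyen Duc, \emph{Schr\"odinger operator with a complex steplike potential}, arXiv:2310.15056 (2023).

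\bibitem{Taylor} M.~E.~Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
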